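\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\newtheorem{remark}[teo]{Remark}

\DeclareMathOperator{\rk}{rk}
\newcommand{\M}{\mathsf{M}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\LL}{\mathsf{\Lambda}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\FF}{\mathscr{F}}

\title{A short proof of the valuation formula for split matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Matroid polytopes, split matroids, valuations, stressed subsets.}
\subjclass[2020]{52B40, 05B35, 52B45}

\begin{document}

\begin{abstract}
Ferroni and Schr\"oter found a formula for the value of an arbitrary valuative invariant at an elementary split matroid. We prove it directly from the definitions, by showing that a point of the hypersimplex outside the base polytope violates the rank inequality of exactly one stressed subset. For a connected matroid, this is the first inequality to fail along a generic segment from the polytope to the point. The proof needs no relaxations, no lattice of cyclic flats, no structure theory of split matroids, and no induction.
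\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A matroid invariant is valuative if it respects the linear relations among indicator functions of base polytopes. The Tutte, Ehrhart and Kazhdan--Lusztig polynomials are examples. Ferroni and Schr\"oter \cite{FS} gave one formula that evaluates all such invariants on elementary split matroids. This class, introduced by B\'erczi, Kir\'aly, Schwarcz, Yamaguchi and Yokoi \cite{BKSYY}, contains the paving matroids, their duals, and the connected split matroids of Joswig and Schr\"oter \cite{JS}.

We know of two proofs of the formula. The original one enlarges the matroid step by step until it is uniform. It shows that relaxing a stressed subset gives a matroid, that this removes one element from the lattice of cyclic flats, and that it attaches one cell to the base polytope \cite[Theorem~3.12, Proposition~3.19, Theorem~3.30]{FS}. The structure theorem \cite[Theorem~11]{BKSYY} then shows that the process ends at a uniform matroid. Elias, Miyata, Proudfoot and Vecchi \cite[Section~3.3]{EMPV} treat several relaxations together, again building on the relaxation theorem. The second proof, indicated in \cite[Section~5.3]{FS}, specializes Hampe's expansion of a matroid over its chains of cyclic flats \cite[Theorem~3.12]{Hampe}; see \cite{Ferroni,FF} for the version with indicator functions. The specialization is quick, but it rests on that expansion and on the same structure theorem.

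The purpose of this note is to give a proof that requires only the inequality description and the dimension of a base polytope.

\subsection{Outline}
Section~\ref{sec:prelim} recalls the definitions. In Section~\ref{sec:walls} we establish the following fact, which appears there as Theorem~\ref{thm:one}.

\begin{teo}\label{thm:one-intro}
Let $\M$ be an elementary split matroid. For every point $x$ of the hypersimplex outside $\PP(\M)$, exactly one stressed subset $F$ satisfies $\sum_{i\in F}x_i>\rk(F)$.
\end{teo}

For connected $\M$, we walk to $x$ from a generic point of $\PP(\M)$. The first rank inequality that fails defines a facet, so its set is stressed by the definition of a split matroid. No later one comes from a stressed set, because the hyperplane of a stressed set meets the hypersimplex only inside $\PP(\M)$.

Written in terms of indicator functions, Theorem~\ref{thm:one-intro} is the main result of \cite{FS}. We make this translation in Section~\ref{sec:valuations}, where we also recover the accompanying subdivision of the hypersimplex.

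\begin{teo}[{\cite[Theorems~1.4 and~5.3]{FS}}]\label{thm:main}
For every valuative invariant $f$ and every elementary split matroid $\M$ of rank $k$ on $n$ elements,
\begin{align*}
f(\M)&=f(\U_{k,n})-\sum_{r,h}\lambda_{r,h}\bigl(f(\LL_{r,k,h,n})-f(\U_{k-r,n-h}\oplus\U_{r,h})\bigr)\\
&=f(\U_{k,n})-\sum_{r,h}\lambda_{r,h}\bigl(f(\U_{k,n})-f(\LL_{k-r,k,n-h,n})\bigr).
\end{align*}
Here $\lambda_{r,h}$ counts the stressed subsets of $\M$ that have rank $r$, size $h$ and non-empty cover.
\end{teo}

The picture of a hypersimplex with non-overlapping pieces cut off is not new. It is the idea behind compatible splits \cite{HJ,JS}, and it guides \cite{FS}. It has been used in Ehrhart theory for paving matroids \cite{Hanely} and paving positroids \cite[Lemma~2.1]{LZ}. Closest to Theorem~\ref{thm:one-intro} is an observation of Bai and Zhang \cite[Section~3.1]{BZ}. They start from the hypergraph presentation of \cite{BKSYY}, and deduce from its bounds on the intersections of hyperedges that a lattice point of a dilated hypersimplex violates at most one hyperedge inequality. To reach Theorem~\ref{thm:main} that way, one must also produce the presentation, show that its inequalities describe the polytope, and identify the hyperedges with the stressed subsets having non-empty cover. Our contribution is the argument with a single segment, which gives existence and uniqueness together and works with the stressed subsets themselves.

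\section{Preliminaries}\label{sec:prelim}

\noindent Our reference for basic matroid theory is \cite{Oxley}. Throughout, $\M$ is a matroid of rank $k$ on a set $E$ of size $n$.

\subsection{Matroid polytopes and valuations}
For $x\in\mathbb{R}^E$ and $A\subseteq E$, put $x(A)=\sum_{i\in A}x_i$, and let $e_A$ be the indicator vector of $A$. We work in the affine space $V=\{x\in\mathbb{R}^E:x(E)=k\}$, and interiors are taken in $V$. The \emph{base polytope} $\PP(\M)$ is the convex hull of the points $e_B$, where $B$ runs over the bases of $\M$. It lies in the \emph{hypersimplex} $\Delta=V\cap[0,1]^E$, the base polytope of the uniform matroid $\U_{k,n}$.

The \emph{slack} of $A\subseteq E$ is the affine function $s_A(x)=\rk(A)-x(A)$ on $V$. If $A\neq\varnothing,E$, its zero set is a hyperplane $H_A$ of $V$, the \emph{wall} of $A$. A point $x\in\Delta$ \emph{violates} $A$ if $s_A(x)<0$. In that case
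\begin{equation}\label{eq:violated}
\rk(A)<x(A)\leq\min(|A|,k),
\end{equation}
and in particular $A\neq\varnothing,E$. We use two standard facts.

\begin{teo}[{\cite{Edmonds}; \cite[Propositions~2.3 and~2.4]{FeSt}}]\label{thm:edmonds}
A point of $\Delta$ lies in $\PP(\M)$ if and only if it violates no subset of $E$. If $\M$ is connected, then $\PP(\M)$ has non-empty interior in $V$.
\end{teo}

Write $[X]$ for the indicator function of $X\subseteq\mathbb{R}^E$.

\begin{defi}\label{def:valuative}
An isomorphism invariant $f$ of matroids, with values in an abelian group, is \emph{valuative} if $\sum_i a_if(\M_i)=0$ whenever integers $a_i$ and matroids $\M_i$ on a common ground set satisfy $\sum_i a_i[\PP(\M_i)]=0$.
\end{defi}

Valuations can also be defined through matroid subdivisions. The two definitions agree by \cite[Theorem~3.5]{DF}, but our proof applies to either without this result; see Remark~\ref{rem:weak}.

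\subsection{Split matroids}
We take the definitions from \cite[Sections~3 and~4]{FS}. A set $F\subseteq E$ is \emph{stressed} if $\M|_F$ and $\M/F$ are uniform. Its \emph{cover} consists of the $k$-subsets $S\subseteq E$ with $|S\cap F|>\rk(F)$. When $\M$ is connected, a \emph{split flacet} is a flat $F$ such that $\M|_F$ and $\M/F$ are connected, $0<\rk(F)<|F|$, and some element outside $F$ is not a coloop.

\begin{defi}\label{def:split}
A matroid is \emph{elementary split} if it is connected and all its split flacets are stressed, or if it is a direct sum of two uniform matroids.
\end{defi}

\subsection{Cuspidal matroids}
Let $0\leq r\leq h$ and $0\leq k-r\leq n-h$. The bases of the \emph{cuspidal matroid} $\LL_{r,k,h,n}$ are the $k$-subsets of an $n$-set that have at least $r$ elements in a fixed $h$-subset. It is the truncation of $\U_{k-r,n-h}\oplus\U_{h,h}$ to rank $k$.

For $F\subseteq E$, let $\Delta_F^{=}$, $\Delta_F^{\geq}$, $\Delta_F^{\leq}$ and $\Delta_F^{>}$ be the parts of $\Delta$ on which $x(F)$ is equal to, at least, at most, and greater than $\rk(F)$. We call $\Delta_F^{=}$ the \emph{slice} and $\Delta_F^{>}$ the \emph{cap} of $F$. The next lemma is well known; compare \cite[Corollary~3.29]{FS}.

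\begin{lemma}\label{lem:pieces}
If $F$ has rank $r$ and size $h$, then $\Delta_F^{=}$, $\Delta_F^{\geq}$ and $\Delta_F^{\leq}$ are the base polytopes of matroids isomorphic to $\U_{k-r,n-h}\oplus\U_{r,h}$, $\LL_{r,k,h,n}$ and $\LL_{k-r,k,n-h,n}$, respectively.
\end{lemma}

\begin{proof}
The slice is given by $x(F)=r$ and $x(E\smallsetminus F)=k-r$ in the unit cube, so it is the stated product of two hypersimplices. A vertex of $\Delta_F^{\geq}$ or $\Delta_F^{\leq}$ is a vertex of $\Delta$ or of the slice, hence a $0/1$-vector. These two polytopes are therefore the convex hulls of the points $e_S\in\Delta$ with $|S\cap F|\geq r$ and with $|S\smallsetminus F|\geq k-r$, respectively.
\end{proof}

\section{Stressed subsets and their walls}\label{sec:walls}

\noindent We begin with the geometric meaning of being stressed, which also underlies \cite[Theorem~11]{JS} and \cite[Lemma~3.11 and Remark~3.14]{FS}.

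\begin{lemma}\label{lem:slice}
If $F$ is stressed, then $\Delta_F^{=}\subseteq\PP(\M)$.
\end{lemma}

\begin{proof}
As $\M|_F$ and $\M/F$ are uniform, the slice is $\PP(\M|_F)\times\PP(\M/F)$. The union of a basis of $\M|_F$ and a basis of $\M/F$ is a basis of $\M$.
\end{proof}

The next proof borrows two classical devices: ordering hyperplanes along a generic line, as in \cite{BM}, and the reason why facets come from flacets, as in \cite[Proposition~2.6]{FeSt}.

\begin{teo}\label{thm:one}
If $\M$ is elementary split, then every $x\in\Delta\smallsetminus\PP(\M)$ violates exactly one stressed subset.
\end{teo}

\begin{proof}
Suppose first that $\M$ is connected and its split flacets are stressed. By Theorem~\ref{thm:edmonds}, the point $x$ violates at least one set. Distinct violated sets $A$ and $B$ have distinct walls, since two sets with the same wall are complementary and have opposite slacks. Hence $x$ and $H_A\cap H_B$ span a proper affine subspace of $V$. Choose an interior point $p$ of $\PP(\M)$ outside all these subspaces. Then $s_A(p)>0$ for all $A\neq\varnothing,E$, and the segment from $p$ to $x$ crosses the walls of the violated sets one at a time. Let $H_F$ be the first of these walls, crossed at the point $y$.

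\emph{No other violated set is stressed.} The segment crosses the wall of such a set after $y$, at a point of $\Delta$ that violates $F$. So its slice is not contained in $\PP(\M)$, and Lemma~\ref{lem:slice} applies.

\emph{The set $F$ is stressed.} We have $s_F(y)=0$, whereas $s_A(y)>0$ for all $A\neq\varnothing,F,E$: either $H_A$ is crossed after $y$, or $s_A(p)>0$ and $s_A(x)\geq0$. Thus there is no relation
\begin{equation}\label{eq:sum}
s_F=s_A+s_B\qquad\text{with } A,B\notin\{\varnothing,F,E\}.
\end{equation}
A decomposition of $\M|_F$ as a direct sum on non-empty sets $X$ and $Y$ would give \eqref{eq:sum} with $A=X$ and $B=Y$. Such a decomposition of $\M/F$ would give \eqref{eq:sum} with $A=F\cup X$ and $B=F\cup Y$, because then $\rk(A)+\rk(B)=\rk(F)+k$. So $\M|_F$ and $\M/F$ are connected. By \eqref{eq:violated}, $\rk(F)<|F|$ and $\M/F$ has positive rank. Therefore $\M/F$ is loopless, that is, $F$ is a flat. Finally, $\varnothing\neq F\neq E$ and the connected matroid $\M$ has no loops or coloops. Hence $F$ is a split flacet, and so it is stressed.

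Now suppose that $\M$ is a direct sum of uniform matroids on $E_1$ and $E_2$. Both sets are stressed, and $s_{E_1}(x)=-s_{E_2}(x)$ is non-zero by Lemma~\ref{lem:slice}, so $x$ violates exactly one of them. Let $F$ be any stressed set violated by $x$. By \eqref{eq:violated}, the uniform matroid $\M|_F$ has no coloops and the uniform matroid $\M/F$ has no loops, so $F$ is a union of circuits and a flat. Every circuit of $\M$ spans the summand in which it lies. Thus $F$ contains each $E_i$ that it meets, and so $F$ is $E_1$ or $E_2$.
\end{proof}

\section{Valuations on elementary split matroids}\label{sec:valuations}

\subsection{The formula}
Let $\M$ be elementary split, and let $\FF$ be the family of its stressed subsets with non-empty cover. The cap of a set is non-empty exactly when it contains a vertex of $\Delta$, that is, when the cover is non-empty. No cap meets $\PP(\M)$, so Theorem~\ref{thm:one} says that
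\begin{equation}\label{eq:partition}
\Delta=\PP(\M)\sqcup\bigsqcup_{F\in\FF}\Delta_F^{>}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:partition},
\[
[\PP(\M)]=[\Delta]-\sum_{F\in\FF}\bigl([\Delta_F^{\geq}]-[\Delta_F^{=}]\bigr)
=[\Delta]-\sum_{F\in\FF}\bigl([\Delta]-[\Delta_F^{\leq}]\bigr).
\]
Lemma~\ref{lem:pieces} identifies the matroid of each polytope. Apply Definition~\ref{def:valuative} and group the sets $F$ by rank and size.
\end{proof}

\begin{example}
Let $\M$ have rank $2$ and parallel classes $\{1,2,3\}$, $\{4,5\}$ and $\{6\}$. Then $\FF$ consists of the first two classes. The point $x=\frac23e_{\{1,2,3\}}$ violates $\{1,2,3\}$ and its three subsets of size two. A segment from the interior of $\PP(\M)$ to $x$ crosses the wall of $\{1,2,3\}$ first, and this is the only stressed set among the four. For the number of bases, the first formula of Theorem~\ref{thm:main} reads $11=15-(12-9)-(9-8)$.
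\end{example}

\subsection{The subdivision}
The partition \eqref{eq:partition} also yields the matroid subdivision from which the formula is derived in \cite{FS}. A face of a subdivision of $\Delta$ is \emph{internal} if it meets the interior of $\Delta$.

\begin{coro}\label{cor:subdivision}
Let $\M$ be a connected elementary split matroid. The polytopes $\PP(\M)$ and $\Delta_F^{\geq}$, for $F\in\FF$, are the maximal cells of a matroid subdivision of $\Delta$. The remaining internal faces are the slices $\Delta_F^{=}$, for $F\in\FF$, and they have codimension one.
\end{coro}

\begin{proof}
The cells are full-dimensional base polytopes, and they cover $\Delta$ by \eqref{eq:partition}. By Lemma~\ref{lem:slice}, $\PP(\M)$ meets $\Delta_F^{\geq}$ in their common face $\Delta_F^{=}$. For $F\neq G$, this lemma and \eqref{eq:partition} give $\Delta_F^{\geq}\cap\Delta_G^{\geq}=\Delta_F^{=}\cap\Delta_G^{=}$. This is an intersection of two faces of $\PP(\M)$, so it is a face of both slices and hence of both cells. We therefore have a subdivision.

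Let $p$ be an interior point of $\PP(\M)$. The wall of each $F\in\FF$ separates $p$ from a non-empty cap, so it meets the interior of $\Delta$. No interior point $z$ of $\Delta$ lies on two of these walls, for otherwise the ray from $p$ through $z$ would enter two caps at once. Each cell is cut out of $\Delta$ by such walls. So a proper face of a cell that is internal is its intersection with a single wall, which is a slice.
\end{proof}

\begin{remark}\label{rem:weak}
Suppose that the invariant $f$, viewed as a function of base polytopes, is only assumed to satisfy
\[
f(\PP)=\sum_{\mathscr{Q}\text{ internal}}(-1)^{\dim\PP-\dim\mathscr{Q}}f(\mathscr{Q})
\]
for matroid subdivisions of $\PP$; the case $\PP=\Delta$ suffices. For connected $\M$, Corollary~\ref{cor:subdivision} gives the first formula of Theorem~\ref{thm:main}. The second follows from the subdivisions of $\Delta$ into $\Delta_F^{\geq}$ and $\Delta_F^{\leq}$. For a direct sum of uniform matroids on $E_1$ and $E_2$, we saw that $\FF\subseteq\{E_1,E_2\}$. If both sets belong to $\FF$, each formula is the relation for the subdivision of $\Delta$ along their common wall. Otherwise $\Delta$ is $\Delta_{E_1}^{\geq}$ or $\Delta_{E_2}^{\geq}$, and each formula reduces to $f(\M)=f(\M)$.
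\end{remark}

\begin{thebibliography}{99}

\bibitem{BZ}
Y.~Bai and S.~Zhang, \emph{Exchange distance of basis sequences in split matroids}, arXiv:2612.05473 (2026).

\bibitem{BKSYY}
K.~B\'erczi, T.~Kir\'aly, T.~Schwarcz, Y.~Yamaguchi, and Y.~Yokoi, \emph{Hypergraph characterization of split matroids}, J. Combin. Theory Ser. A \textbf{194} (2023), 105697.

\bibitem{BM}
H.~Bruggesser and P.~Mani, \emph{Shellable decompositions of cells and spheres}, Math. Scand. \textbf{29} (1971), 197--205.

\bibitem{DF}
H.~Derksen and A.~Fink, \emph{Valuative invariants for polymatroids}, Adv. Math. \textbf{225} (2010), 1840--1892.

\bibitem{Edmonds}
J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in: Combinatorial Structures and their Applications, Gordon and Breach, New York, 1970, 69--87.

\bibitem{EMPV}
B.~Elias, D.~Miyata, N.~Proudfoot, and L.~Vecchi, \emph{Categorical valuative invariants of polyhedra and matroids}, arXiv:2401.06869 (2024).

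\bibitem{FeSt}
E.~M. Feichtner and B.~Sturmfels, \emph{Matroid polytopes, nested sets and Bergman fans}, Port. Math. \textbf{62} (2005), 437--468.

\bibitem{Ferroni}
L.~Ferroni, \emph{Schubert matroids, Delannoy paths, and Speyer's invariant}, Comb. Theory \textbf{3} (2023), no.~3, Paper No.~13.

\bibitem{FF}
L.~Ferroni and A.~Fink, \emph{The polytope of all matroids}, arXiv:2502.20157 (2025).

\bibitem{FS}
L.~Ferroni and B.~Schr\"oter, \emph{Valuative invariants for large classes of matroids}, J. Lond. Math. Soc. (2) \textbf{110} (2024), e12984; arXiv:2208.04893.

\bibitem{Hampe}
S.~Hampe, \emph{The intersection ring of matroids}, J. Combin. Theory Ser. B \textbf{122} (2017), 578--614.

\bibitem{Hanely}
D.~Hanely, J.~L. Martin, D.~McGinnis, D.~Miyata, G.~D. Nasr, A.~R. Vindas-Mel\'endez, and M.~Yin, \emph{Ehrhart theory of paving and panhandle matroids}, arXiv:2201.12442 (2022).

\bibitem{HJ}
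S.~Herrmann and M.~Joswig, \emph{Splitting polytopes}, M\"unster J. Math. \textbf{1} (2008), 109--141.

\bibitem{JS}
M.~Joswig and B.~Schr\"oter, \emph{Matroids from hypersimplex splits}, J. Combin. Theory Ser. A \textbf{151} (2017), 254--284.

\bibitem{LZ}
F.~Liu and Z.~Zhang, \emph{Ehrhart positivity for paving positroids}, arXiv:2610.21501 (2026).

\bibitem{Oxley}
J.~Oxley, \emph{Matroid theory}, second ed., Oxford University Press, Oxford, 2011.

\end{thebibliography}

\end{document}
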